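\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\thesubsection}{\Roman{subsection}}
\renewcommand{\thesubsubsection}{\thesubsection.\alph{subsubsection}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title{Coverings and twin colors on the infinite square grid:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov proved that a covering of a simple graph by the infinite square grid is
an orbit coloring or has a binary diagonal. His proof depends on his
classification of the bipartite perfect colorings of the grid with twin colors.
We give short proofs of both theorems, independent of each other. The covering
theorem follows by examining a closest pair of equally colored nodes that lie in
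different orbits. For the classification, we locate the twin colors by solving
one linear equation and obtain the infinite families from perfect colorings of
a path.
\end{abstract}

\section{Introduction}

This paper concerns the two theorems of Krotov~\cite{K} on perfect colorings,
also called equitable partitions, of the infinite square grid $G(\ZZ^2)$. One
describes the colorings that are graph coverings. The other lists the bipartite
colorings in which two colors can be merged. We reprove both in full.

Perfect colorings of $G(\ZZ^2)$ with two, three, and up to nine colors were
treated in \cite{A}, \cite{P3}, and~\cite{K9}. Puzynina~\cite{P} proved that
shifting binary diagonals makes any perfect coloring periodic, and she
introduced the merging of twin colors. Herva and Kari~\cite{HK} approach
periodicity through line polynomial factors; we use the factorization of the
adjacency operator along the two diagonal directions in the same spirit.
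Lisitsyna, Avgustinovich, and Parshina~\cite{LAP} classify perfect colorings of
multipaths by merging twins and splitting them again. Benjamini and
Ellis~\cite{BE} show that a graph that is locally like the grid admits a
covering whose fibres are orbits. Krotov's theorem, in contrast, is about a
given covering and makes no such assumption on the target graph.

\smallskip
The vertices $[x,y]\in\ZZ^2$ of the grid are called \emph{nodes}. Two nodes are
adjacent if their difference is $[\pm1,0]$ or $[0,\pm1]$. The \emph{parity} of
$[x,y]$ is that of $x+y$. A \emph{diagonal} is the set of nodes with a fixed
value of $x-y$, or with a fixed value of $x+y$.

Let $\F$ be a coloring of the nodes with finitely many colors. A node
\emph{sees} the multiset of the colors of its neighbors. The coloring is
\emph{perfect} if this multiset depends only on the color of the node. Its
\emph{quotient matrix} $S$ records the number $S_{cd}$ of neighbors of color $d$
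that a $c$-node (a node of color~$c$) has. A perfect coloring is
\emph{bipartite} if no color occurs on nodes of both parities. It is a
\emph{covering} if $S$ is a $\{0,1\}$-matrix with zero diagonal. Colors $a\ne b$
are \emph{twins} if $S_{aj}=S_{bj}$ for all $j\ne a,b$, which means that merging
them leaves the coloring perfect.

The theorems are stated in Section~\ref{s:main} and proved in
Sections~\ref{s:twins} and~\ref{s:cov}. Section~\ref{s:cov} uses nothing from
Section~\ref{s:twins} and can be read first. The appendix defines the colorings
that occur in the classification.

\section{Main results}\label{s:main}

A diagonal is \emph{binary} if two different colors alternate along it. To
\emph{shift} it is to exchange these colors on it; this does not change what any
neighbor of the diagonal sees. Two colorings are \emph{shifting equivalent} if
they differ by shifts of binary diagonals, an automorphism of the grid, and a
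renaming of colors. A coloring is \emph{orbit} if its sets of equally colored
nodes are the orbits of a group of automorphisms.

\begin{theorem}[{\cite[Theorem~1]{K}}]\label{t:cov}
If a perfect coloring of $G(\ZZ^2)$ is a covering, then it is orbit or it has a
binary diagonal, and in the latter case it has twin colors.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{K}}]\label{t:twins}
If a bipartite perfect coloring of $G(\ZZ^2)$ has twin colors, then it is
obtained from a coloring shifting equivalent to one of the colorings
{\rm A--W} of the appendix by merging some (possibly no) groups of mutually twin
colors.
\end{theorem}

In~\cite{K}, the proof of Theorem~\ref{t:cov} invokes Theorem~\ref{t:twins},
determines two kinds of exceptional coverings explicitly, and compares balls of
radius~$2$. The proof below is an extremal argument and lists no colorings.

Our proof of Theorem~\ref{t:twins} still has cases. However,
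formula~\eqref{e:f} replaces the node-by-node search for the positions of the
twins, and one argument produces all eleven families M--W.

Every auxiliary fact is proved here, but several are not new. Walk counting,
the content of Lemma~\ref{l:blocks}, and the opening observation in the proof of
Lemma~\ref{l:22} occur in~\cite{K}. Densities come from~\cite{P3}. The twin
property in Lemma~\ref{l:rows}(a) and the idea behind Lemma~\ref{l:rows}(b) are
Puzynina's~\cite{P}. Lemma~\ref{l:path} and the result of Case~\ref{c:flat} can
be found in~\cite{LAP,K}. The catalogue in the appendix is Krotov's.

\section{Proof of Theorem~\ref{t:twins}: five cases}\label{s:twins}

Let $\F$ be a bipartite perfect coloring. Twins of different parity have no
neighbors of a third color. They occur only in the chessboard coloring, which
arises from coloring~I by merging. So we may take ``twins'' to mean colors that
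see the same multiset. A \emph{class} is a maximal set of such colors, possibly
a single color. We use two standard facts.

First, the number of walks of a given positive length from a node to the nodes
of a given color depends only on the class of the starting node, because it is
an entry of a power of~$S$.

Second, there are positive \emph{densities} $\pi_c$ with
\begin{equation}\label{e:dens}
\pi_cS_{cd}=\pi_dS_{dc}.
\end{equation}
Indeed, take the limiting frequencies of the colors along a suitable sequence of
growing squares and count edges; positivity follows from connectedness.
By~\eqref{e:dens}, every node sees the colors of a class in proportion to their
densities. Conversely, if $S_{jc}=\lambda S_{jd}$ for all $j$, then $c$ and $d$
lie in one class. The proportionality shows that merging twins creates no new
twins, so successive mergings can be done at once. It also shows that if the
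colors of one parity form a single class, then so do those of the other parity.
We then call $\F$ \emph{uniform}.

Put $u=x+y$ and $v=x-y$. We write these coordinates in round brackets, so the
neighbors of $(u,v)$ are $(u\pm1,v\pm1)$. The diagonals $v=\mathrm{const}$ are
\emph{rows} and the diagonals $u=\mathrm{const}$ are \emph{columns}. Regard the
colors as unit row vectors, so that multisets are sums and a $c$-node sees
$S_c=cS$. With $\F_v(u)=\F(u,v)$ and $(Pf)(u)=f(u-1)+f(u+1)$, perfectness reads
\begin{equation}\label{e:perf}
P\F_{v-1}+P\F_{v+1}=\F_vS.
\end{equation}
A row is \emph{flat} if it is binary or one-colored, that is, if it has period
$4$ in $u$. The constant $\tau_v=P\F_v$ is then its \emph{type}. Two colorings
$f,f'$ of a row \emph{match} if $Pf=Pf'$. This says that $f-f'$ alternates in
sign, so either $f=f'$, or both are binary and differ by a shift. The same terms
apply to columns.

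\begin{lemma}\label{l:rows}
{\rm(a)} If row $v$ is flat, then its colors lie in one class and
$\F_{v-1}+\F_{v+1}$ has period~$4$.

{\rm(b)} If two perfect colorings with the same matrix match in two adjacent
rows, then they match in all rows. In particular, if two adjacent rows of $\F$
are flat, then all rows are flat.
\end{lemma}
\begin{proof}
(a) Put $G=\F_{v-1}+\F_{v+1}$. By~\eqref{e:perf}, the difference
$G(u+4)-G(u)=(\F_v(u+3)-\F_v(u+1))S$ is unchanged when $u$ grows by $4$. As $G$
is bounded, the difference is zero.

(b) Let $H$ be the difference of the two colorings. If $PH_{v-1}=PH_v=0$, then
$P^2H_{v+1}=0$ by~\eqref{e:perf}. Hence $(-1)^kH_{v+1}(u+2k)$ is a bounded
arithmetic progression in $k$. It is constant, so $PH_{v+1}=0$. Continue in both
directions. For the last assertion, compare $\F(u,v)$ with $\F(u+2,v)$.
\end{proof}

\begin{lemma}\label{l:blocks}
Color the even nodes in any way such that all odd nodes see the same multiset.
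Then all even rows, or all even columns, are flat, and their types alternate
between two (possibly equal) values.
\end{lemma}
\begin{proof}
Comparing consecutive odd nodes in a row shows that even columns $u$ and $u+4$
match. Likewise even rows $v$ and $v+4$ match. If some even row is not flat,
then some even columns $u$ and $u+4$ differ, so column $u$ is binary. Any even
rows $v$ and $v+4$ then agree in this column, and since they match, they are
equal. Thus all even columns are flat. Finally, two consecutive types have a
constant sum.
\end{proof}

\begin{lemma}\label{l:path}
Take two perfect colorings of the two-way infinite path with the same matrix,
and a vertex of a given color in each. Then a color-preserving isomorphism of
the paths takes one vertex to the other. In particular, each coloring is the
orbit coloring of a group generated by a nonzero translation and at most one
reflection.
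\end{lemma}
\begin{proof}
Orient the paths so that the successors of the two vertices have equal colors.
The colors of two consecutive vertices determine all the others.
\end{proof}

In each of the following cases we assume that no earlier case applies, for
either parity and either diagonal direction.

\subsection{The coloring is uniform}\label{c:unif}

By Lemma~\ref{l:blocks}, the coloring of the even nodes is obtained from the
even part of coloring~I by shifting parallel diagonals and merging colors. The
same holds, independently, for the odd nodes. All colors of one parity in
coloring~I are twins, so the theorem holds.

\subsection{All rows are flat}\label{c:flat}

Fix a class $C$, and let $t$ be the vector of its densities, scaled to have
sum~$2$. Put $w_v=\tau_v-t$ if the colors of row $v$ lie in $C$, and $w_v=0$
otherwise. Every node sees the colors of $C$ in proportion to $t$, so
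$w_{v-1}+w_{v+1}=0$. If some $w_v$ were nonzero, all rows of one parity would
have their colors in $C$, and $\F$ would be uniform.

Hence each class has a single type of row, and different types have no common
color. So $v\mapsto\tau_v$ is a perfect coloring of the path. Its group
preserves parity and, after a translation, is generated by $v\mapsto v+2m$ and
possibly $v\mapsto-v$. Thus $\F$ is obtained from K or L by shifting rows and
merging the two colors of some rows.

\subsection{The nodes of two colors form a union of binary rows}\label{c:base}

Call these colors $a,b$ and these rows the \emph{base rows}. The \emph{level} of
a node or row is its distance to the nearest base row. The level of a node is
determined by its color, so the levels are bounded and there are infinitely many
base rows. By Lemma~\ref{l:rows}(b), no two adjacent rows are flat. The two rows
next to a base row share a color, since otherwise Lemma~\ref{l:rows}(a) would
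make both of them flat.

Let $0$ and $2m$ be two closest base rows. As rows $1$ and $-1$ share a color,
their nodes have equally many walks of length $2m-1$ to the base rows. Row $0$
contributes equally to both counts, and row $2m$ only to the first. By
minimality, $-2m$ must be a base row. Repeating this, we find that the base rows
are those with $v\in2m\ZZ$. Here $m\ge2$, since $\F$ is not uniform.

\subsubsection{Either $m\ge3$, or $m=2$ and $\F_{v-1}=\F_{v+1}$ for every row
$v$ of level $2$}\label{c:main}

Let $\Gamma$ be the group of those automorphisms
$\varphi\colon(u,v)\mapsto(\pm u+s,\pm v+t)$ for which $\F\circ\varphi$ matches
$\F$ in all rows. It preserves levels, and it preserves the colors in rows that
are not flat. Let $\Delta$ be the subgroup of elements that do not change $v$;
we regard it as acting on~$u$.

Suppose that $2\le k<m$ or $k=m=2$. Two adjacent rows of levels $k-1$ and $k$
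induce a zigzag path. This path is perfectly colored, with a matrix depending
only on $k$: levels tell which neighbors belong to the path, except that for
$k=m=2$ a node of level $2$ sees half of its multiset in the path. An
isomorphism of two zigzags extends to an automorphism of the above form.
Lemmas~\ref{l:path} and~\ref{l:rows}(b) therefore give:
\begin{quote}
$(*)$\quad Equally colored nodes of two such zigzags are related by an element
of $\Gamma$ that maps one zigzag to the other and preserves their colors. If the
zigzags coincide, this element lies in $\Delta$.
\end{quote}

\emph{The group $\Delta$.} By $(*)$, the colors of row $1$ are the orbits of
$\Delta$. So each color occurs once or twice in the least period of the row,
which has $N>2$ nodes. Also by $(*)$, the colors have the same frequencies in
rows $1$ and $-1$. Since $P\F_1+P\F_{-1}=S_a$, the vector of these frequencies
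is $S_a/4$. Hence $N=4$, or $N=8$ and the row has the pattern $12344321$. In the
second case the nodes $(1+4k,1)$ take four colors, while Lemma~\ref{l:rows}(a)
allows only $\F(1,1)$ and $\F(1,-1)$. So $N=4$. After a translation of $u$, the
group $\Delta$ is generated by $u\mapsto u+8$ and at most one of the reflections
$\mu(u)=-u$, $\mu(u)=2-u$.

\emph{Two more symmetries.} Four consecutive colors of row $1$ add up to $S_a$,
so
\[
P\F_{-1}(u)=S_a-P\F_1(u)=P\F_1(u+4).
\]
By Lemma~\ref{l:rows}(b) for rows $0$ and $-1$, the map $g(u,v)=(u+4,-v)$
belongs to $\Gamma$. Next, row $1$ contains every color of level $1$, so $(*)$
gives an element $h(u,v)=(\eta(u),2m-v)$ of $\Gamma$ that takes row $1$ to row
$2m-1$. Note that $\eta^2\in\Delta$. If $\Delta$ contains a reflection, we use
it to make $\eta$ a translation. A translation $\eta$ can be reduced modulo $8$
to $\eta(u)=u$ or $\eta(u)=u+4$. If $\eta$ is a reflection and $\Delta$ contains
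none, we translate $u$ to get $\eta(u)=2m-u$ or $\eta(u)=2m+2-u$. Thus
$\Phi=\langle\Delta,g,h\rangle$ is one of the groups that define M--W.

\emph{The colors.} Every row is mapped by $\Phi$ to one of the rows
$0,\dots,m$, and no two of these share a color. If a row $k$ with $2\le k<m$
were flat, all its nodes would see the same multiset. Then $P\F_{k-1}$ would be
constant and row $k-1$ would be flat too, which is impossible. So, by $(*)$, the
colors of levels $1,\dots,m-1$ are orbits of $\Phi$.

If $\eta(u)=u+4$, then row $m$ matches its translate by $4$ and so is flat. It
is binary, as in the appendix, or it arises from a binary row by merging. In the
other cases, the symmetry $h$ determines row $m+1$ from row $m-1$, and we get
the following table.
\[
\begin{array}{c|c|c|c}
\text{row }m-1&\eta(u)&\text{multisets seen along row }m&
\text{orbits in row }m\\ \hline
1234&u&1122,\ 2233,\ 3344,\ 1144&4\\
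1234&2m-u&1122,\ 1234,\ 3344,\ 1234&3\\
1234&2m+2-u&1223,\ 1223,\ 1344,\ 1344&2\\
1122&u&1111,\ 1122,\ 2222,\ 1122&3\\
1232&u&1122,\ 2233,\ 2233,\ 1122&2
\end{array}
\]
In each line, different orbits see different multisets. Hence row $m$ is not
flat, $\Phi$ preserves its colors, and these colors are the orbits. So the
theorem holds with one of M--W.

\subsubsection{The general case $m=2$}

Merge every class of odd colors, and call the result $\F^*$. If $v$ has
level~$2$, then $(u,v-1)$ and $(u,v+1)$ see the same multiset, so
$\F^*_{v-1}=\F^*_{v+1}$. The coloring $\F^*$ is not uniform, because $\F$ is
not. Nor are all its rows flat. Otherwise rows $1$ and $-1$ would each be
one-colored in $\F^*$; as they share a color, $\F^*$ would have just one odd
color.

So Subcase~\ref{c:main} applies to $\F^*$, and we may take $\eta(u)=u$. Up to
shifting equivalence, $\F^*$ is W, R, or N with $m=2$. Its row $1$ has the
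pattern $1234$, $1232$, or $1122$, respectively.

An $a$-node sees every odd color of $\F$. So a color of $\F^*$ can be split in
$\F$ only if an $a$-node sees it twice. It then splits into two twins of equal
density, and any node that sees it exactly twice sees both twins.
\begin{itemize}
\item In W, no color can split.
\item In R, color $2$ fills whole columns. If it splits, these columns become
binary, so the splitting is unique up to shifts.
\item In N, colors $1$ and $2$ form a chessboard of $2\times2$ squares in the
array of odd nodes. If one of them splits, the twins alternate around each of
its squares and across each corner where two of its squares meet. So its
splitting is unique up to renaming.
\end{itemize}
For $m=2$, the colorings U and V have four odd colors, and their rows of
level~$2$ have the patterns $ccdd$ and $cded$. Merging their odd twins therefore
gives R and N, respectively. Thus they are the full splittings of R and N, and
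the theorem holds with U, V, or W.

\subsection{For some class, every odd node has exactly three neighbors with
colors in that class}\label{c:three}

Regard all other even colors as one color $z$, and apply Lemma~\ref{l:blocks}.
We may assume that the even rows are flat. One of their two alternating types
avoids $z$; let it be $c+d$, where possibly $c=d$. Recolor the rows of this type
with two new alternating colors, $c'$ in place of $c$ and $d'$ in place of $d$,
and keep $\F$ elsewhere. Every odd node now sees $c'+d'$ instead of one copy of
$c+d$, and the even nodes see what they saw before. So the new coloring is
perfect, and it falls under Cases \ref{c:unif}--\ref{c:base}. We recover $\F$
from it by merging twins.

\subsection{None of the previous cases applies}

Take a class $C$ of at least two colors, say even ones. Let $t$ be the smallest
positive integer vector proportional to their densities. Suppose that its
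entries add up to at least~$3$. Then an odd node sees either $t$ or no color of
$C$. Consecutive odd nodes of a diagonal have two common neighbors, so if one of
them sees $t$, then so does the other. Thus all odd nodes see $t$, which is Case
\ref{c:unif} or~\ref{c:three}. Hence $C=\{a,b\}$, and every node sees $a$ and
$b$ equally often. Let $X$ be the set of nodes of these two colors.

Put $f(i,j)=1$, $-1$, or $0$ according as the node $(2i,2j)$ has color $a$,
color $b$, or another color. The sum of $f$ over every $2\times2$ block is zero,
so $(-1)^{i+j}f(i,j)=r_i+s_j$ for some sequences $r$ and $s$. If one of them
were constant, we would be in Case~\ref{c:base}. Since $r_i+s_j\in\{-1,0,1\}$,
each of them takes exactly two values, which differ by~$1$. Thus
\begin{equation}\label{e:f}
f(i,j)=(-1)^{i+j}\,\frac{\rho_i+\sigma_j}2,\qquad
X=\{(2i,2j):\rho_i=\sigma_j\},
\end{equation}
for nonconstant sequences $\rho,\sigma$ of signs $\pm1$. In particular, the set
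$X$ determines its own coloring up to exchanging $a$ and $b$.

\begin{lemma}\label{l:signs}
Up to exchanging $\rho$ and $\sigma$, either both repeat the pattern
${+}{+}{-}{-}$, or they repeat ${+}{-}{-}$ and ${-}{+}{+}$ respectively, or
$\rho$ alternates.
\end{lemma}
\begin{proof}
Put $(T\rho)_i=\rho_{i-1}+2\rho_i+\rho_{i+1}$. The indicator of $X$ is
$(1+\rho_i\sigma_j)/2$. So the number of walks of length $2k$ from $(2i,2j)$ to
$X$ is $\bigl(16^k+(T^k\rho)_i(T^k\sigma)_j\bigr)/2$. Hence
$(T^k\rho)_i(T^k\sigma)_j$ has a constant value $\lambda_k$ on $X$. Both signs
occur in both sequences. So if $\lambda_k\ne0$, then $(T^k\rho)_i$ is nonzero
and depends only on $\rho_i$, and the same holds for $\sigma$.

Now $|T\rho|$ equals $0$ at an isolated sign, $2$ at an end of a longer run of
equal signs, and $4$ inside a run. So if $\lambda_1\ne0$, all runs in both
sequences have length~$2$.

If $\lambda_1=0$, then each sign is isolated throughout $\rho$ or throughout
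$\sigma$. Suppose that neither sequence alternates. We may then assume that the
pluses of $\rho$ and the minuses of $\sigma$ are isolated. At a plus of $\rho$
we have $(T^2\rho)_i=\rho_{i-2}+\rho_{i+2}-2$, which is not always zero. At a
plus of $\sigma$, the value of $T^2\sigma$ is $0$ if the plus is isolated, $6$
in a run of length $2$, $8$ at an end of a longer run, and at least $12$ inside
a run. Some plus of $\sigma$ is not isolated, so $\lambda_2\ne0$. Therefore all
runs of pluses in $\sigma$ have length~$2$. Symmetrically, so do all runs of
minuses in~$\rho$.
\end{proof}

\subsubsection{Both sequences repeat ${+}{+}{-}{-}$}

Return to the coordinates $[x,y]$. After a translation, $X$ is the set of
neighbors of $O=4\ZZ^2$. Let $X'$ be the set of neighbors of $O'=[2,2]+O$, and
let $M$ be the set of the remaining nodes. The nodes of $O$, $M$, and $O'$ have
the same parity and have $4$, $2$, and $0$ neighbors in $X$. So no two of our
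five sets share a color. Every node of $X\cup X'$ has three neighbors in $M$.
Since Case~\ref{c:three} is excluded, the nodes of $M$ do not all see the same
multiset.

Each node of $M$ sees $a$, $b$, and a pair of colors of $X'$. For the three
neighbors of $[1,0]$ in $M$, these pairs add up to
\[
\Sigma=\F[1,2]+2\F[2,1]+2\F[2,-1]+\F[1,-2].
\]
Every node of $X$ gives the same three pairs in some order, and these are all
the pairs that occur. Adding the sums for the four neighbors of $[0,0]$ counts
each of eight nodes three times. So the entries of $\Sigma$ are divisible
by~$3$, and $\Sigma=3c+3d$. The three pairs are not all equal. Hence $c\ne d$,
and the pairs are $cc$, $cd$, $dd$, with $cd$ in the middle.

Consequently the four neighbors of a node of $O'$ have one color, and this color
alternates between $c$ and $d$ along the lattice $O'$. The set $M$ has three
colors, one for each pair. The colors of $X$ and $X'$ determine those of their
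unique neighbors in $O$ and $O'$, which gives one color on $O$ and two on $O'$.
This is coloring~B.

\subsubsection{The sequences repeat ${+}{-}{-}$ and ${-}{+}{+}$}

Call $[x,y]$ a \emph{crossing}, a \emph{side node}, or an \emph{inner node} if
two, one, or none of its coordinates are divisible by $3$. The inner nodes form
$2\times2$ \emph{cells}. After a translation, $X$ is the set of even inner
nodes. The color of a node determines its kind. Indeed, the odd crossings are
the odd nodes without neighbors in $X$, and their neighbors are the even side
nodes. The remaining even nodes outside $X$ are the even crossings, and their
neighbors are the odd side nodes.

Every node of $X$ sees the same two side colors $p,q$ and the same two inner
colors $d,e$; possibly $p=q$ or $d=e$. So every cell contains $d$ and $e$. Also
$p$ and $q$ alternate around every even crossing, and these crossings have a
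single color. Adjacency pairs off the odd and the even side nodes. Hence the
even side nodes have colors $p',q'$ corresponding to $p,q$, and $p'=q'$ if and
only if $p=q$.

The eight nodes around an odd crossing form a cycle of even side nodes and odd
inner nodes. These cycles are perfectly colored with a common matrix. If $p=q$
or $d=e$, it follows that each side node of a cycle sees $d+e$ in it, and each
inner node sees $p'+q'$. If $p\ne q$ and $d\ne e$, then $p',q',d,e$ all have
density $\pi_a$ by~\eqref{e:dens}, so the common matrix is symmetric. Then either
the same conclusion holds or, after renaming, each cycle uses only $p',d$ or
only $q',e$.

In the first situation, $p',q'$ alternate around every odd crossing, and so do
$d,e$. Hence $p,p'$ occupy the side nodes of, say, the horizontal lines, and
$q,q'$ those of the vertical lines. The color of one odd inner node determines
the colors of all of them. In the second situation, the two odd crossings at the
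corners of any cell have cycles of different sorts, so one cycle determines all
the others. In both situations the color of an odd crossing is determined by
that of a neighbor. The first gives G if $p\ne q$ and F if $p=q$, with the twins
$7,8$ of the appendix merged if $d=e$. The second gives~H.

\subsubsection{The sequence $\rho$ alternates}

Now every odd node has one neighbor of color $a$, one of color $b$, and two
neighbors outside $X$. View it as a colored \emph{edge} joining the last two.
The four edges around a node of $X$ define a multigraph $\Lambda$, possibly with
loops, on the even colors other than $a,b$. It is the same for all nodes of $X$.
For an odd color $p$, equation~\eqref{e:dens} gives $\pi_p=\pi_aS_{ap}$, and so
$S_{cp}=(\pi_a/\pi_c)S_{ap}S_{pc}$. In other words:
\begin{quote}
$(\dagger)$\quad If $c$ has degree $k$ in $\Lambda$, and $l$ of these $k$ edge
ends belong to edges of given colors, then every $c$-node meets exactly $4l/k$
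edges of these colors.
\end{quote}

\emph{We first show that $\sigma$ alternates too.} Otherwise we may assume that
$\sigma_{-1}\ne\sigma_0=\sigma_1=\rho_0$. Write $z_{i,j}=\F(2i,2j)$. For even
$i$, the edges around $(2i,0)\in X$ give the Euler trail
\begin{equation}\label{e:trail}
z_{i-1,1},\quad z_{i-1,0},\quad z_{i,-1},\quad z_{i+1,0},\quad z_{i+1,1}
\end{equation}
of $\Lambda$. If all degrees in $\Lambda$ are even, all these trails are closed.
Then row $v=2$ is binary, and $C$ has a third color by Lemma~\ref{l:rows}(a).
So $\Lambda$ has two vertices $c,d$ of odd degree. By $(\dagger)$, all edges at
$c$ lead to a single vertex $c'\ne c$, and all edges at $d$ lead to a single
vertex $d'\ne d$.

If $\sigma_{-2}\ne\sigma_{-1}$, the edges around a node of $X$ in row $v=-2$
give a closed Euler trail, which is impossible. So they give a trail of the same
shape as~\eqref{e:trail}, and hence $z_{i,-1}$ alternates between $c'$ and $d'$
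as $i$ runs through the even numbers. By~\eqref{e:trail}, both $c,c',c',d',d$
and $c,c',d',d',d$ are Euler trails of $\Lambda$. Therefore $c'=d'$. This vertex
has degree $6$ and just one edge to $c$, contrary to $(\dagger)$.

\emph{Thus both sequences alternate.} The even nodes outside $X$ and the edges
now form a square lattice, whose faces are centered at the nodes of $X$. The
boundary of a face gives a closed Euler trail of $\Lambda$. Up to rotation and
reversal, its sequence of vertex colors is determined by $\Lambda$ and is one of
\[
cccc,\quad cdcd,\quad cdce,\quad cccd,\quad ccdd,\quad ccde,\quad cdef.
\]
In the first three cases all odd nodes see $c$ equally often, so $c$ is a twin
of $a$, which is false. The fourth case contradicts $(\dagger)$, with $k=6$ and
$l=2$.

In the last three cases, a side whose ends have different colors determines the
other two corners of the face. So the two faces on such a side have
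mirror-image corner colors. The color of an edge is determined by the colors of
its ends, except for the edges $cd$ in the case $ccdd$. For $cdef$ this gives
coloring~E. For $ccde$ and $ccdd$, it shows that in one direction every second
line of the lattice has color $c$.
\begin{itemize}
\item For $ccde$, the colors $d,e$ alternate along the other lines. By
$(\dagger)$, every $c$-node is joined to one $d$-node and one $e$-node. This is
coloring~D.
\item For $ccdd$, the other lines have color $d$. The edges $cd$ have at most
two colors. If they have two, these alternate across every face and, by
$(\dagger)$, across every vertex. This is coloring~C, possibly with the twins
$7,8$ merged.
\end{itemize}
Theorem~\ref{t:twins} is proved.\qed

\section{Proof of Theorem~\ref{t:cov}}\label{s:cov}

Let $\F$ be a covering, not necessarily bipartite. Every $c$-node sees the same
set $N(c)$ of four colors, and $d\in N(c)$ if and only if $c\in N(d)$. Nodes at
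distance $1$ or $2$ have different colors. The first of our three lemmas
produces the binary diagonal. The other two produce symmetries when there is no
such diagonal.

\begin{lemma}\label{l:22}
If two nodes with difference $[\pm2,\pm2]$ have the same color, then $\F$ has a
binary diagonal. The colors of a binary diagonal are twins.
\end{lemma}
\begin{proof}
Arrange the nodes of the relevant parity in an array whose rows and columns are
the diagonals. The $2\times2$ blocks of the array are the neighborhoods of the
other nodes, so each block has four different colors.

Suppose that $a,b,a$ are consecutive in a row or column. Each neighbor of the
middle node is adjacent to an $a$-node. Hence $N(b)\subseteq N(a)$, and so
$N(b)=N(a)$. Thus $a$ and $b$ are twins, and every block contains both of them
or neither.

By hypothesis some diagonal, say a row, contains $a,b,a$. If it is not binary,
then up to renaming and reflection it contains $a,b,a,c$ with $c\ne a,b$. Each
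of the two blocks containing this pair $a,c$ contains $b$, and the only possible
places are directly above and directly below $c$. So $b,c,b$ are consecutive in
a column, and every block contains all or none of $a,b,c$.

Now any triple $b,a,c$ in a row forces the next two rows in either vertical
direction:
\[
\begin{matrix} b&a&c\\ c&*&b\\ b&a&c\end{matrix}
\]
Indeed, the entry $*$ shares a block with each of $b,a,c$ and so differs from
them. This forces the entries $c$ and $b$ beside it. In the following row, the
left two entries are then $\{a,b\}$ and the right two are $\{a,c\}$. By
induction, the left column is binary.
\end{proof}

From now on we may therefore assume that
\begin{equation}\label{e:sep}
\text{nodes at distance $1$ or $2$, or with difference $[\pm2,\pm2]$, have
different colors.}
\end{equation}
A \emph{symmetry} is an automorphism $\varphi$ of the grid with
$\F\circ\varphi=\F$.

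\begin{lemma}\label{l:rigid}
If an automorphism $\varphi$ satisfies $\F\circ\varphi=\F$ on two adjacent
horizontal lines, or on two adjacent diagonals, then it is a symmetry.
\end{lemma}
\begin{proof}
The coverings $\F$ and $\F\circ\varphi$ have the same sets $N(c)$, and both
satisfy~\eqref{e:sep}. So it suffices to show that two adjacent lines determine
the next one. For horizontal lines, each node of the second line has one
neighbor in the next line, and only one color is left for it. For diagonals, we
learn in this way the unordered pair of colors of any two consecutive nodes of
the next diagonal. By~\eqref{e:sep}, two successive pairs have exactly one
common color, which is the color of their common node.
\end{proof}

The nodes $z_k=[\lceil k/2\rceil,\lfloor k/2\rfloor]$, $k\in\ZZ$, form a
staircase, which is the union of two adjacent diagonals. The glide reflection
$\gamma[x,y]=[y+2,x+1]$ takes $z_k$ to $z_{k+3}$.

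\begin{lemma}\label{l:stair}
If $\F(z_k)=\F(z_{k+3})$ for two consecutive values of $k$, then $\gamma$ is a
symmetry.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:rigid}, it suffices to prove the equality for all $k$. The maps
$z_k\mapsto z_{k+1}$ and $z_k\mapsto z_{-k}$ extend to automorphisms of the
grid. So it is enough to deduce the equality for $k=2$ from those for $k=0,1$.
Let $c$ be the color of $z_2=[1,1]$, and name the colors of its four neighbors
as follows, with $[0,0]$ at the lower left:
\[
\begin{matrix} \cdot&f&b\\ d&c&a\\ a&b&\cdot\end{matrix}
\]
The $c$-neighbor of the $b$-node $[2,2]$ is either $z_5=[3,2]$, as we want, or
$[2,3]$. Suppose that it is $[2,3]$. Then $[1,3]$ has color $a$ or $d$, and this
color has $f$ as a neighbor. In each step below, the required neighbor has two
positions not yet colored, and \eqref{e:sep} or an earlier step excludes one of
them.

Let $\F[1,3]=a$. The $f$-neighbor of $[0,0]$ is $[0,-1]$. So the $f$-neighbor
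of $[1,0]$ is $[2,0]$, the $d$-neighbor of $[2,1]$ is $[3,1]$, and the
$d$-neighbor of $[2,3]$ is $[2,4]$. Now \eqref{e:sep} excludes both $[0,3]$ and
$[1,4]$ as the $d$-neighbor of $[1,3]$.

Let $\F[1,3]=d$. The $d$-neighbor of $[2,1]$ is $[2,0]$. So the $f$-neighbor of
$[1,0]$ is $[1,-1]$. Now \eqref{e:sep} excludes both $[0,2]$ and $[-1,1]$ as the
$f$-neighbor of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cov}]
Call a pair $(s,t)$ of equally colored nodes \emph{bad} if no symmetry takes $s$
to $t$. We must show that under~\eqref{e:sep} there are no bad pairs.

Let $(s,t)$ be bad. Each neighbor $s'$ of $s$ has a unique \emph{partner} $t'$
of the same color among the neighbors of $t$. The pair $(s',t')$ is bad too.
Indeed, a symmetry taking $s'$ to $t'$ would take $s$ to the only neighbor of
$t'$ with color $\F(s)$, which is $t$.

Suppose that bad pairs exist. Among those at the least distance, choose one for
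which the smaller of the absolute values of the coordinates of $t-s$ is largest.
After a rotation or reflection, $t-s=[p,q]$ with $p\ge q\ge0$. By~\eqref{e:sep},
either $p\ge3$ or $[p,q]=[2,1]$. Put $e=[1,0]$ and $n=[0,1]$.

\smallskip
(a) \emph{$q\ge2$.} Consider any bad pair $(s,t)$ at the least distance for
which both coordinates of $t-s$ are at least $2$. The partners of $s+e$ and
$s+n$ are $t+e$ and $t+n$ in some order, since any other partner would give a
closer bad pair. Take one more step from each of these two pairs, to $s+e+n$.
By minimality again, the color of $s+e+n$ occurs in $\{t+2e,\,t+e+n\}$ and also
in $\{t+e+n,\,t+2n\}$. These three nodes have different colors
by~\eqref{e:sep}. So both steps lead to the pair $(s+e+n,\,t+e+n)$, which is
therefore bad. Exchanging the roles of $s$ and $t$ and reversing the directions,
we see that $(s-e-n,\,t-e-n)$ is bad as well. Hence all translates of $(s,t)$ by
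multiples of $e+n$ are pairs of equally colored nodes.

Apply this to the chosen pair and to $(s+e,t')$, where $t'\in\{t+e,t+n\}$ is the
partner of $s+e$. This is allowed, because the difference of the second pair is
$[p,q]$ or $[p-1,q+1]$, and $p\ge3$. Let $\varphi$ be the automorphism with
$\varphi(s)=t$ and $\varphi(s+e)=t'$ whose linear part fixes or exchanges $e$
and $n$. It preserves the colors of the diagonals through $s$ and $s+e$. By
Lemma~\ref{l:rigid} it is a symmetry, a contradiction.

\smallskip
(b) \emph{$q\le1$.} We claim that for every bad pair $(s,t)$ with difference
$[p,q]$, the partner of $s\pm e$ is $t\pm e$. Otherwise, by considering the
partner of $s+e$ or of $t-e$, we get a bad pair with difference $[p-2,q]$,
$[p-1,q-1]$, or $[p-1,q+1]$. For $p\ge3$, each of these contradicts the choice
of $[p,q]$. For $[p,q]=[2,1]$, only the last is possible. Put the origin at $s$,
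so that $(s,t)=(z_0,z_3)$. The new pair is then $(z_1,z_4)$ or $(z_{-1},z_2)$,
and Lemma~\ref{l:stair} gives a symmetry taking $s$ to $t$. This proves the
claim.

Thus all pairs $(s+ke,\,t+ke)$, $k\in\ZZ$, are bad, and the partner of $s+ke+n$
is $t+ke+n$ or $t+ke-n$. Suppose that the first alternative holds for some $k$.
The claim applies to this new pair too, so the translation by $[p,q]$ preserves
the colors of the horizontal lines through $s$ and $s+n$. If the second
alternative holds for all $k$, then the map $s+[i,j]\mapsto t+[i,-j]$ preserves
the colors of these lines. In both cases Lemma~\ref{l:rigid} gives a symmetry
taking $s$ to $t$, a contradiction.

\smallskip
So the sets of equally colored nodes are the orbits of the group of symmetries.
\end{proof}

\appendix
\section{Appendix. The colorings with twin colors}

The letters are those of the figures in \cite[Appendix~B]{K}. Each coloring is
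specified up to shifting equivalence.

\paragraph{Colorings B--H.}
The following blocks, taken from those figures, are drawn in the coordinates
$[x,y]$. Block B is repeated with periods $[8,0]$ and $[4,4]$. The other blocks
are repeated horizontally and vertically.
\[
\mathrm{B}=\begin{bmatrix}
9&7&4&8&10&8&4&7\\ 7&5&3&6&8&6&2&5\\ 4&2&1&2&4&3&1&3\\ 8&6&3&5&7&5&2&6
\end{bmatrix}\qquad
\mathrm{C}=\begin{bmatrix}
1&7&2&8\\ 5&3&5&3\\ 2&8&1&7\\ 6&4&6&4
\end{bmatrix}
\]
\[
\mathrm{D}=\begin{bmatrix}
1&6&2&9&1&6&2&9\\ 7&3&8&5&8&3&7&4\\ 2&6&1&9&2&6&1&9\\ 8&3&7&4&7&3&8&5
\end{bmatrix}\qquad
\mathrm{E}=\begin{bmatrix}
6&1&4&2\\ 10&5&9&5\\ 6&2&4&1\\ 7&3&8&3
\end{bmatrix}
\]
\[
\mathrm{G}=\begin{bmatrix}
8&5&7&3&10&2\\ 4&6&4&9&1&9\\ 7&5&8&2&10&3\\
2&10&3&7&5&8\\ 9&1&9&4&6&4\\ 3&10&2&8&5&7
\end{bmatrix}\qquad
\mathrm{H}=\begin{bmatrix}
10&5&10&3&8&2\\ 5&9&5&11&1&11\\ 10&5&10&2&8&3\\
2&11&3&7&4&7\\ 8&1&8&4&6&4\\ 3&11&2&7&4&7
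\end{bmatrix}
\]
Coloring F is obtained from G by identifying $4$ with $5$ and $9$ with $10$.

\paragraph{Colorings I, K, L.}
From here on we use the coordinates $(u,v)=(x+y,x-y)$, and $m$ is a positive
integer. Coloring K is the orbit coloring of the group generated by the
translations by $(4,0)$ and $(0,2m)$. Adding the reflection $(u,v)\mapsto(u,-v)$
gives~L. Coloring~I is K with $m=2$.

\paragraph{Colorings M--W.}
Take the orbit coloring of the group generated by the maps that send $(u,v)$ to
\[
(u+8,\,v),\qquad(\mu(u),\,v),\qquad(u+4,\,-v),\qquad(\eta(u),\,2m-v),
\]
with $\mu$ and $\eta$ as in the tables below. If the rows $v\in2m\ZZ$ have only
one color, replace it by two alternating colors. When $\eta(u)=u+4$, do the same
for the rows $v\in m+2m\ZZ$.
\[
\begin{array}{c|c|c|c}
\mu(u)&\eta(u)&m\text{ even}&m\text{ odd}\\ \hline
-u&u+4&\mathrm{M}&\mathrm{O}\\
-u&u&\mathrm{N}&\mathrm{P}\\
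2-u&u+4&\mathrm{Q}&\mathrm{O}\\
2-u&u&\mathrm{R}&\mathrm{S}
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
\mu(u)&\eta(u)&\text{any }m\\ \hline
u&u+4&\mathrm{T}\\
u&2m+2-u&\mathrm{U}\\
u&2m-u&\mathrm{V}\\
u&u&\mathrm{W}
\end{array}
\]
The two descriptions of O differ by exchanging the roles of rows $0$ and $m$.

\paragraph{Colorings A and J.}
These are V and U, respectively, with $m=2$, as the captions of Figures V and U
in~\cite{K} also record.

\end{document}
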